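\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title[Irreducibility of skew Schur and Grothendieck polynomials]{Irreducibility of skew Schur polynomials and skew stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]

\def\CC{\mathord{\mathbb{C}}}
\def\PP{\mathord{\mathbb{P}}}
\def\SS{\mathord{\mathbb{S}}}
\def\slsl{/\!\!/}
\def\zet#1{\left\vert{#1}\right\vert}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We prove that the skew Schur polynomial of a connected shape with $r$ rows is irreducible over $\CC$ in $2r+1$ or more variables, however long the rows are.
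This extends Rajan's unique factorization theorem from tensor products of irreducible $GL_n$-modules to tensor products of skew Schur modules.
The skew stable Grothendieck polynomials $G_{\lambda/\mu}$ and $G_{\lambda\slsl\mu}$ are irreducible in the same range.
For the skew dual stable Grothendieck polynomials, three variables suffice for every connected shape.
The proof studies the kernel of the Jacobi-Trudi matrix by polynomial interpolation.

\smallskip
\noindent \textbf{MSC Classes.} 05E05, 13C40, 20G05
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A skew shape $\lambda/\mu$ with $r$ rows gives the skew Schur polynomial
\begin{equation}\label{eq:JT}
s_{\lambda/\mu}(x_1,\dots,x_n)=\det\left(h_{\lambda_i-\mu_j-i+j}(x_1,\dots,x_n)\right)_{1\leq i,j\leq r},
\end{equation}
which is the character of the skew Schur module $\SS_{\lambda/\mu}(\CC^n)$ of $GL_n(\CC)$.
Its $K$-theoretic analogues are the skew stable Grothendieck polynomials $G_{\lambda/\mu}$, $G_{\lambda\slsl\mu}$~\cite{buch} and their duals $g_{\lambda/\mu}$~\cite{lampyl}.
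Iwao~\cite{iwao} wrote all three as free-fermionic expectation values and obtained determinantal formulas that deform \eqref{eq:JT}.
This paper asks how these determinants factor in the ring $\CC[x_1,\dots,x_n]$.

If the shape is disconnected, $s_{\lambda/\mu}$, $G_{\lambda/\mu}$ and $g_{\lambda/\mu}$ are products over its components.
A connected shape can give a reducible polynomial too, when there are few variables.
For example, the staircase $\delta=(r,r-1,\dots,1)$ satisfies
\begin{equation}\label{eq:staircase}
s_\delta(x_1,\dots,x_{r+1})=\prod_{i<j}(x_i+x_j),\qquad
G_\delta(x_1,\dots,x_{r+1})=\prod_{i<j}(x_i+x_j+\beta x_ix_j).
\end{equation}
We show that this stops once $n$ exceeds twice the number of rows.
For a connected shape $\lambda/\mu$ with $r$ rows, we prove:
\begin{itemize}
\item the irreducibility of $s_{\lambda/\mu}(x_1,\dots,x_n)$ for $n\geq 2r+1$ (Theorem \ref{thm:schur}),
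\item the irreducibility of $G_{\lambda/\mu}(x_1,\dots,x_n)$ and $G_{\lambda\slsl\mu}(x_1,\dots,x_n)$ for $n\geq 2r+1$ (Theorem \ref{thm:G}),
\item the irreducibility of $g_{\lambda/\mu}(x_1,\dots,x_n)$ for $n\geq 3$ and $\beta\neq0$, with no condition on $r$ (Theorem \ref{thm:g}),
\item unique factorization for tensor products of skew Schur modules, and for products of the $K$-theoretic polynomials (Theorem \ref{thm:rajan} and Corollary \ref{cor:K}).
\end{itemize}
None of these bounds involves the number of columns.
The bound $n\geq3$ for $g_{\lambda/\mu}$ is optimal.
The bound $2r+1$ is optimal for $r=1$.
For $r\geq2$ we have not found the best bound: it lies between $r+2$ and $2r+1$.

\subsection{Relation to previous research}

For straight shapes the question has been settled.
Rajan~\cite{rajan2004} proved that a tensor product of nontrivial irreducible representations of a simple Lie algebra determines its factors.
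Dvornicich-Zannier~\cite{DZ} found the factorization of Schur polynomials in at least three variables; see also Rajan~\cite{rajan2014}.
Their result shows that $s_\lambda(x_1,\dots,x_n)$ is irreducible for $\lambda\neq\emptyset$ and $n\geq\ell(\lambda)+2$, which is a better bound than ours when $\mu=\emptyset$ and $r\geq2$.
These works rest on the expression of a character as a ratio of alternants, and skew Schur polynomials have no such expression in general.
Chan-Pak~\cite[\S 3]{chanpak} recently observed that no extension of Rajan's theorem to skew shapes was known.

In infinitely many variables, the skew Schur function of a connected shape is irreducible, by Reiner-Shaw-van Willigenburg~\cite{RSvW} and Barekat-Reiner-van Willigenburg~\cite{BRvW}.
There the $h_k$ are algebraically independent, and \eqref{eq:JT} is linear in its top right entry $h_{r+c-1}$, where $c$ is the number of columns.
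Their theorem gives irreducibility in the ring of symmetric polynomials when $n\geq r+c-1$.
When the rows are long, the entries of \eqref{eq:JT} have degrees far above $n$ and are no longer independent variables.
This is the case that needs a new argument.

Our main tool is a statement on ideals generated by complete symmetric polynomials (Proposition \ref{prop:prime}).
The study of such ideals was begun by Conca-Krattenthaler-Watanabe~\cite{CKW}.
Conca-Singh-Soundararajan~\cite{CSS} showed that $m$ \textit{power sums} of distinct degrees define a normal domain in $2m+1$ or more variables.
Our Lemma \ref{lemma:homogeneous} is the counterpart for the $h_k$, and it follows the same standard route through Serre's criterion.
The estimate of the singular locus comes here from interpolation (Lemma \ref{lemma:critical}).
Passing from a determinant to its variety of kernel vectors is a classical device; see, for example, Eisenbud~\cite{eisenbud1988}.

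Unique factorization reduces an equality of products to equalities between single connected shapes.
To classify those is a separate problem~\cite{alwaise,MvW}, which we do not treat.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the notation.
Section \ref{sec:linear} deals with linear combinations of complete symmetric polynomials and the ideals that they generate.
In Section \ref{sec:schur}, we apply this to the kernel of the Jacobi-Trudi matrix and prove the theorem for $s_{\lambda/\mu}$.
Section \ref{sec:groth} carries the result over to $K$-theory.
Section \ref{sec:unique} contains the unique factorization theorems and a discussion of the bounds.

\section{Skew shapes and their polynomials}\label{sec:prelim}

We work over $\CC$ with finitely many variables $x=(x_1,\dots,x_n)$, and $\beta$ is a complex number.
Let $h_k=h_k(x)$ be the complete symmetric polynomial of degree $k$, with $h_0=1$ and $h_k=0$ for $k<0$.

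\subsection{Connected shapes}

Every skew shape $\lambda/\mu$ in this paper is nonempty and is written without empty rows or columns.
Thus it has $r=\ell(\lambda)$ rows and $c=\lambda_1$ columns.
It is \textit{connected} if any two consecutive rows have boxes in a common column, that is, if $\lambda_{i+1}>\mu_i$ for $1\leq i<r$.
Any two consecutive columns then have boxes in a common row.

Put
\[
a_i=\lambda_i-i,\qquad b_j=\mu_j-j,\qquad M(x)=\left(h_{a_i-b_j}(x)\right)_{1\leq i,j\leq r}.
\]
The Jacobi-Trudi formula \cite[I, (5.4)]{macdonald} says that $s_{\lambda/\mu}(x)=\det M(x)$.
For a connected shape we have
\begin{equation}\label{eq:connected}
a_1>\dots>a_r,\qquad b_1>\dots>b_r,\qquad a_r>b_r,\qquad a_{j+1}\geq b_j\quad(1\leq j<r).
\end{equation}

\subsection{The $K$-theoretic polynomials}

We use the sign conventions of \cite{iwao}, where the determinantal formulas can be found.

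A \textit{set-valued tableau} $T$ assigns a nonempty subset of $\{1,\dots,n\}$ to each box of $\lambda/\mu$, in such a way that every choice of one element from each box is a semistandard tableau.
Let $x^T$ be the product of $x_i$ over all occurrences of all letters $i$ in $T$.
Following Buch~\cite{buch}, we set
\begin{equation}\label{eq:defG}
G_{\lambda/\mu}(x)=\sum_T\beta^{\deg x^T-\zet{\lambda/\mu}}x^T,\qquad
G_{\lambda\slsl\mu}(x)=\sum_{\sigma}\beta^{\zet{\mu/\sigma}}G_{\lambda/\sigma}(x),
\end{equation}
where $\sigma\subset\mu$ runs over the partitions such that $\mu/\sigma$ has at most one box in each row and each column.

A \textit{reverse plane partition} $P$ is a filling of $\lambda/\mu$ with letters $1,\dots,n$ that weakly increases along rows and down columns.
Let $x^P$ be the monomial in which the exponent of $x_i$ is the number of columns of $P$ containing $i$.
Following Lam-Pylyavskyy~\cite{lampyl}, we set
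\begin{equation}\label{eq:defg}
g_{\lambda/\mu}(x)=\sum_P(-\beta)^{\zet{\lambda/\mu}-\deg x^P}x^P.
\end{equation}

\section{Linear combinations of complete symmetric polynomials}\label{sec:linear}

\begin{defi}
A polynomial is \textit{$h$-linear of degree $d$} if it has the form
\[
L=\sum_{k=0}^d\gamma_kh_k,\qquad \gamma_k\in\CC,\quad\gamma_d\neq0.
\]
A \textit{critical zero} of $L$ is a point of $\CC^n$ at which $L$ and all $\partial L/\partial x_i$ vanish.
\end{defi}

\subsection{Critical zeros}

\begin{lemma}\label{lemma:critical}
An $h$-linear polynomial has only finitely many critical zeros.
\end{lemma}
\begin{proof}
Let $L=\sum_k\gamma_kh_k$, and consider the following polynomials in a new variable $y$:
\[
f(y)=\sum_k\gamma_ky^{k+n-1},\qquad E(y)=\prod_{i=1}^n(y-x_i).
\]
Note that $f$ does not depend on $x$, and that $\deg f\geq n-1$.
Divide $f$ by $E$:
\begin{equation}\label{eq:division}
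f=p+Eq,\qquad \deg_y p\leq n-1.
\end{equation}
The coefficients of $p$ and $q$ are polynomials in $x$.
Expanding at $y=\infty$, we have $1/E=\sum_{m\geq0}h_m(x)y^{-n-m}$, and so
\[
\frac{f}{E}=\sum_{k}\sum_{m\geq0}\gamma_kh_m(x)\,y^{k-1-m}.
\]
The polynomial part of this series is $q$, and its coefficient of $y^{-1}$ is the coefficient of $y^{n-1}$ in $p$.
Hence
\[
q(y)=\sum_k\gamma_kh_{k-1}(x_1,\dots,x_n,y),\qquad [y^{n-1}]\,p(y)=L(x).
\]
Differentiating $\sum_kh_kz^k=\prod_j(1-x_jz)^{-1}$ gives $\partial h_k/\partial x_i=h_{k-1}(x_1,\dots,x_n,x_i)$, and therefore $\partial L/\partial x_i=q(x_i)$.
Thus $x$ is a critical zero if and only if
\begin{equation}\label{eq:critical}
\deg_y p\leq n-2\qquad\mbox{and}\qquad q(x_1)=\dots=q(x_n)=0.
\end{equation}

Suppose that there are infinitely many critical zeros.
They form an algebraic set, which then contains a nonconstant holomorphic arc $x(t)$.
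Differentiate \eqref{eq:division} with respect to $t$ along the arc.
Since $f$ is constant, we get
\[
0=\dot p+E\,\dot q-E\sum_{i=1}^n\dot x_i\,\frac{q(y)}{y-x_i}.
\]
By \eqref{eq:critical}, each $q(y)/(y-x_i)$ is a polynomial in $y$.
So $E$ divides $\dot p$.
As $\deg_y\dot p<n$, we have $\dot p=0$, and $p$ does not depend on $t$.

By \eqref{eq:division}, every $x_i(t)$ is now a root of the fixed polynomial $f-p$.
This polynomial is nonzero, because $\deg f\geq n-1>\deg p$.
Hence $x(t)$ is constant, which is a contradiction.
\end{proof}

The proof does not require the coordinates $x_i$ to be distinct.
This is what lets us work in $\CC[x]$ and not only among symmetric polynomials.

\subsection{Prime ideals}

\begin{lemma}\label{lemma:homogeneous}
Let $d_1,\dots,d_m$ be distinct positive integers, and let $n\geq2m+1$.
Then $h_{d_1},\dots,h_{d_m}$ is a regular sequence, and $\CC[x]/(h_{d_1},\dots,h_{d_m})$ is a domain of dimension $n-m$.
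\end{lemma}
\begin{proof}
Let $Z\subset\CC^n$ be the common zero set, which contains the origin.
Let $Z'\subset Z$ be the set on which $dh_{d_1},\dots,dh_{d_m}$ are linearly dependent.
It is the image in $\CC^n$ of
\[
\Big\{(x,[u])\in Z\times\PP^{m-1}\ \Big\vert\ \textstyle\sum_iu_i\,dh_{d_i}(x)=0\Big\}.
\]
The fiber of this set over $[u]$ consists of critical zeros of $\sum_iu_ih_{d_i}$.
That polynomial is nonzero since the $d_i$ are distinct, so the fiber is finite by Lemma \ref{lemma:critical}.
Consequently
\begin{equation}\label{eq:sing}
\dim Z'\leq m-1\leq(n-m)-2.
\end{equation}

Each component of $Z$ has dimension at least $n-m$, so it is not contained in $Z'$.
It therefore has a point at which the differentials are independent, and its dimension is exactly $n-m$.
Thus the $h_{d_i}$ form a regular sequence, and the quotient ring $A$ is Cohen-Macaulay.
By \eqref{eq:sing} and the Jacobian criterion, $A$ is regular in codimension one.
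Serre's criterion shows that $A$ is a finite product of normal domains \cite[Theorem 18.15]{eisenbud}.
Since $A$ is graded with $A_0=\CC$, its only idempotents are $0$ and $1$.
So $A$ is a domain.
\end{proof}

\begin{prop}\label{prop:prime}
Let $L_1,\dots,L_m$ be $h$-linear of distinct positive degrees, and let $n\geq2m+1$.
Then $(L_1,\dots,L_m)$ is a prime ideal of $\CC[x]$, and its zero set has dimension $n-m$.
\end{prop}
\begin{proof}
After scaling, $L_i=h_{d_i}+(\mbox{terms of lower degree})$.
Put $I=(L_1,\dots,L_m)$ and $J=(h_{d_1},\dots,h_{d_m})$.
We first check that the top-degree part of each nonzero $F\in I$ lies in $J$.

Write $F=\sum_iQ_iL_i$, with $e=\max_i\deg(Q_iL_i)$ as small as possible.
Let $\overline{Q}_i$ be the homogeneous part of $Q_i$ of degree $e-d_i$.
Suppose that $\sum_i\overline{Q}_ih_{d_i}=0$.
The $h_{d_i}$ form a regular sequence, so $\overline{Q}_i=\sum_jR_{ij}h_{d_j}$ for a skew-symmetric matrix $(R_{ij})$ whose entries are homogeneous of degree $e-d_i-d_j$.
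Replacing $Q_i$ by $Q_i-\sum_jR_{ij}L_j$ leaves $F$ unchanged and lowers $e$, which is impossible.
So $\sum_i\overline{Q}_ih_{d_i}$ is nonzero.
It is the top-degree part of $F$, and it lies in $J$.

It follows that the associated graded ring of $\CC[x]/I$ for the degree filtration is $\CC[x]/J$.
The latter is a domain of dimension $n-m$ by Lemma \ref{lemma:homogeneous}.
Hence so is $\CC[x]/I$.
\end{proof}

The case $m=1$ shows that
\begin{equation}\label{eq:h}
h_d(x_1,\dots,x_n)\mbox{ is irreducible for all $d\geq1$ and $n\geq3$}.
\end{equation}

\section{Irreducibility of skew Schur polynomials}\label{sec:schur}

Throughout this section, $\lambda/\mu$ is a connected shape with $r$ rows, and $n\geq2r+1$.

\subsection{The variety of kernel vectors}

The matrix $M(x)$ has $r^2$ entries, but for a fixed vector $v$ the condition $M(x)v=0$ consists of only $r$ equations in $x$, each of them linear in the $h_k$.
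Let
\[
K=\{(x,[v])\in\CC^n\times\PP^{r-1}\mid M(x)v=0\},
\]
and let $\pi:K\to\CC^n$ be the projection.
Its image is the zero set of $s_{\lambda/\mu}$.

We split $K$ into the sets $K_1,\dots,K_r$, where $K_j$ is the part on which $v_j$ is the last nonzero coordinate of $v$.
On $K_j$ we write
\[
v=(v_1,\dots,v_{j-1},1,0,\dots,0),
\]
so that $K_j$ is a closed subset of $\CC^n\times\CC^{j-1}$.
For such a vector, the $i$-th entry of $M(x)v$ is
\[
L_i^v(x)=h_{a_i-b_j}(x)+\sum_{l<j}v_l\,h_{a_i-b_l}(x).
\]
Since $b_l>b_j$ for $l<j$, this is $h$-linear of degree $a_i-b_j$ whenever $a_i\geq b_j$.

\begin{lemma}\label{lemma:small}
If $j<r$, then $\dim K_j\leq n-2$.
\end{lemma}
\begin{proof}
Fix $v\in\CC^{j-1}$, and look at the first $j+1$ equations.
By \eqref{eq:connected}, their degrees satisfy
\[
a_1-b_j>a_2-b_j>\dots>a_{j+1}-b_j\geq0.
\]
If $a_{j+1}=b_j$, then $L^v_{j+1}=1$ and $K_j$ is empty.
Otherwise Proposition \ref{prop:prime} applies with $m=j+1\leq r$, and the fiber of $K_j$ over $v$ has dimension at most $n-j-1$.
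Hence $\dim K_j\leq(n-j-1)+(j-1)=n-2$.
\end{proof}

\begin{lemma}\label{lemma:big}
The set $K_r$ is irreducible.
It has a point $(x,v)$ at which the differentials $dL_1^v,\dots,dL_r^v$, taken with respect to $x$, are linearly independent.
\end{lemma}
\begin{proof}
For each $v\in\CC^{r-1}$, the polynomials $L_1^v,\dots,L_r^v$ are $h$-linear of the distinct positive degrees $a_i-b_r$.
By Proposition \ref{prop:prime}, they generate a prime ideal, and the fiber $Z_v$ of $K_r$ over $v$ is irreducible of dimension $n-r$.
In particular $K_r$ is nonempty.

Let $C$ be an irreducible component of $K_r$.
As $K_r$ is defined by $r$ equations in $\CC^{n+r-1}$, we have $\dim C\geq n-1$.
The fibers of $C\to\CC^{r-1}$ have dimension at most $n-r$.
So this map is dominant, and its general fiber has dimension $n-r$.
Since $Z_v$ is irreducible, $C$ contains $Z_v\times\{v\}$ for all $v$ in a dense open set.
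Thus any two components agree over a dense open subset of $\CC^{r-1}$, and both dominate $\CC^{r-1}$.
They are therefore equal.

For the second claim, take any $v$ and any smooth point $x$ of $Z_v$.
The $L_i^v$ generate the full ideal of $Z_v$, which has codimension $r$.
So their differentials have rank $r$ at $x$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Irreducibility of $s_{\lambda/\mu}$]\label{thm:schur}
Let $\lambda/\mu$ be a connected skew shape with $r$ rows.
If $n\geq2r+1$, then $s_{\lambda/\mu}(x_1,\dots,x_n)$ is irreducible in $\CC[x_1,\dots,x_n]$.
\end{thm}
\begin{proof}
Since $n\geq r$, the polynomial $s=s_{\lambda/\mu}(x)$ is nonzero and homogeneous of positive degree.
Its zero set $X$ is therefore nonempty, and all components of $X$ have dimension $n-1$.
Let $Y$ be the closure of $\pi(K_1)\cup\dots\cup\pi(K_{r-1})$.
Then $X=\pi(K_r)\cup Y$, and $\dim Y\leq n-2$ by Lemma \ref{lemma:small}.
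So $X$ is the closure of $\pi(K_r)$, which is irreducible by Lemma \ref{lemma:big}.
This shows that $s$ is a constant times a power of an irreducible polynomial.
To see that the exponent is $1$, it is enough to find a point of $X$ at which $ds\neq0$.

Consider two open conditions on a point $(x,v)\in K_r$:
\begin{enumerate}
\item $x\notin Y$;
\item $dL_1^v,\dots,dL_r^v$ are linearly independent at $x$.
\end{enumerate}
The first holds somewhere because $X\neq Y$, and the second holds somewhere by Lemma \ref{lemma:big}.
Since $K_r$ is irreducible, we can choose a point that satisfies both.

At this point, $M(x)$ has rank exactly $r-1$.
Indeed, a kernel of dimension at least two would contain a nonzero vector with last coordinate $0$, and then $x$ would lie in $Y$.
So the adjugate matrix has the form $\adj M(x)=v\,u^{T}$ with $u\neq0$.
Jacobi's formula gives
\[
ds=\tr(\adj M\cdot dM)=u^T(dM)\,v=\sum_{i=1}^ru_i\,dL_i^v,
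\]
which is nonzero by the second condition.
\end{proof}

\section{Irreducibility of skew Grothendieck polynomials}\label{sec:groth}

For a nonzero polynomial $F$, let $\low(F)$ be its nonzero homogeneous part of lowest degree.
Irreducibility of $\low(F)$ does not by itself imply that of $F$, since $F$ could have a factor with nonzero constant term.
The degrees in the single variables exclude such a factor.

\begin{lemma}\label{lemma:transfer}
Suppose that $\low(F)$ is irreducible, and that $\deg_{x_i}F\leq\deg_{x_i}\low(F)$ for all $i$.
Then $F$ is irreducible.
\end{lemma}
\begin{proof}
Let $F=PQ$.
Then $\low(F)=\low(P)\low(Q)$, so we may assume that $\low(Q)$ is constant.
For every $i$, we get
\[
\deg_{x_i}P\geq\deg_{x_i}\low(P)=\deg_{x_i}\low(F)\geq\deg_{x_i}P+\deg_{x_i}Q.
\]
Hence $Q$ is constant.
\end{proof}

\subsection{The polynomials $G_{\lambda/\mu}$ and $G_{\lambda\slsl\mu}$}

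\begin{thm}[Irreducibility of $G_{\lambda/\mu}$ and $G_{\lambda\slsl\mu}$]\label{thm:G}
Let $\lambda/\mu$ be a connected skew shape with $r$ rows, and let $\beta\in\CC$.
If $n\geq2r+1$, then $G_{\lambda/\mu}(x_1,\dots,x_n)$ and $G_{\lambda\slsl\mu}(x_1,\dots,x_n)$ are irreducible in $\CC[x_1,\dots,x_n]$.
\end{thm}
\begin{proof}
By \eqref{eq:defG}, both polynomials have lowest part $s_{\lambda/\mu}(x)$, which is irreducible by Theorem \ref{thm:schur}.
A letter occurs at most once in each column of a set-valued tableau, and all the shapes in \eqref{eq:defG} lie in the $c$ columns of $\lambda$.
So both polynomials have degree at most $c$ in each variable.

Filling each column of $\lambda/\mu$ with $1,2,3,\dots$ from the top gives a semistandard tableau with $c$ letters equal to $1$.
By symmetry, $s_{\lambda/\mu}(x)$ has degree $c$ in each variable.
Lemma \ref{lemma:transfer} now applies.
\end{proof}

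\subsection{The polynomials $g_{\lambda/\mu}$}

For the dual polynomials, the lowest part depends on the shape only through a scalar and the number of columns.
The condition on $r$ disappears as a result.

\begin{thm}[Irreducibility of $g_{\lambda/\mu}$]\label{thm:g}
Let $\lambda/\mu$ be any connected skew shape, and let $\beta\neq0$.
If $n\geq3$, then $g_{\lambda/\mu}(x_1,\dots,x_n)$ is irreducible in $\CC[x_1,\dots,x_n]$.
\end{thm}
\begin{proof}
In \eqref{eq:defg}, each exponent of $x^P$ is at most $c$.
Also $\deg x^P\geq c$, with equality exactly when every column of $P$ is constant.
Consecutive columns share a row, so the fillings with constant columns correspond to the weakly increasing sequences of $c$ letters.
Therefore
\begin{equation}\label{eq:lowg}
\low(g_{\lambda/\mu})=(-\beta)^{\zet{\lambda/\mu}-c}\,h_c.
\end{equation}
This has degree $c$ in each variable, and it is irreducible by \eqref{eq:h}.
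We conclude by Lemma \ref{lemma:transfer}.
\end{proof}

\section{Unique factorization}\label{sec:unique}

\subsection{Tensor products of skew Schur modules}

\begin{thm}[Rajan's theorem for skew shapes]\label{thm:rajan}
Let $D_1,\dots,D_k$ and $E_1,\dots,E_l$ be connected skew shapes, each with fewer than $n/2$ rows.
Suppose that
\[
\SS_{D_1}(\CC^n)\otimes\dots\otimes\SS_{D_k}(\CC^n)\simeq\SS_{E_1}(\CC^n)\otimes\dots\otimes\SS_{E_l}(\CC^n)
\]
as $GL_n(\CC)$-modules.
Then $k=l$, and after reordering, $\SS_{D_i}(\CC^n)\simeq\SS_{E_i}(\CC^n)$ for all $i$.
Moreover, $s_{D_i}=s_{E_i}$ as symmetric functions in infinitely many variables.
\end{thm}
\begin{proof}
Taking characters, we have $\prod_is_{D_i}(x)=\prod_js_{E_j}(x)$.
All the factors are irreducible by Theorem \ref{thm:schur}.
So $k=l$, and after reordering, $s_{D_i}(x)$ is proportional to $s_{E_i}(x)$.

The lexicographically largest monomial of a nonzero skew Schur polynomial comes from a single tableau, the one used in the proof of Theorem \ref{thm:G}.
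Its coefficient is $1$.
Hence $s_{D_i}(x)=s_{E_i}(x)$, and the two modules are isomorphic.

Finally, a skew Schur function with $r$ rows is a combination of Schur functions $s_\nu$ with $\ell(\nu)\leq r$.
The polynomials $s_\nu(x_1,\dots,x_n)$ with $\ell(\nu)\leq n$ are linearly independent.
So the equality in $n$ variables implies the equality of symmetric functions.
\end{proof}

The number of factors is unrestricted, so the total number of rows may be far larger than $n$.

\begin{cor}\label{cor:K}
Let $D_1,\dots,D_k$ and $E_1,\dots,E_l$ be connected skew shapes.
\begin{enumerate}
\item Suppose that each shape has fewer than $n/2$ rows.
If $\prod_iG_{D_i}(x)=\prod_jG_{E_j}(x)$, then $k=l$ and, after reordering, $G_{D_i}(x)=G_{E_i}(x)$ for all $i$.
The same holds for the polynomials $G_{\lambda\slsl\mu}(x)$.
\item Suppose that $n\geq3$ and $\beta=-1$.
If $\prod_ig_{D_i}(x)=\prod_jg_{E_j}(x)$, then $k=l$ and, after reordering, $g_{D_i}(x)=g_{E_i}(x)$ for all $i$.
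\end{enumerate}
\end{cor}
\begin{proof}
The factors are irreducible by Theorems \ref{thm:G} and \ref{thm:g}, so they match up to scalars.
Their lowest parts are skew Schur polynomials in the first case, and complete symmetric polynomials in the second case by \eqref{eq:lowg}.
These have lexicographic leading coefficient $1$, so the scalars are $1$.
\end{proof}

\subsection{The number of variables}

\begin{example}
For one row we have $s_{(c)}=g_{(c)}=h_c$.
In two variables, $h_c$ is a product of $c$ linear forms.
So the bound in Theorem \ref{thm:g} is optimal, and so is the bound in Theorem \ref{thm:schur} when $r=1$.
For $r\geq2$, the factorizations \eqref{eq:staircase} show that Theorems \ref{thm:schur} and \ref{thm:G} fail for $n=r+1$.
\end{example}

\begin{example}
Theorem \ref{thm:rajan} is false without a condition on the rows.
Let $D$ consist of two columns, of lengths $p$ and $q$, that share exactly one row.
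It is connected, it has $r=p+q-1$ rows, and $s_D=e_pe_q-e_{p+q}$.
For $n=r$ the last term vanishes, and so
\[
\SS_D(\CC^n)\simeq\textstyle\bigwedge^p\CC^n\otimes\bigwedge^q\CC^n.
\]
\end{example}

\begin{rem}
The bound in Proposition \ref{prop:prime} cannot be lowered.
Let $m\geq2$ and $n=2m$, and take $m$ distinct odd degrees.
The polynomials $h_{d_i}$ all vanish on the linear space of points $(t_1,-t_1,\dots,t_m,-t_m)$, which has dimension $n-m$.
They also vanish on its images under permutations of the coordinates.
Their zero set is therefore not irreducible of dimension $n-m$.

So a better bound in Theorem \ref{thm:schur} would need an argument that allows some fibers $Z_v$ to be reducible.
We do not know whether $n\geq r+2$, which is enough for straight shapes, is enough for all connected skew shapes.
\end{rem}

\end{document}
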